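# Spectral Gap of the Multiplicity $A_m$ Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multiplicity $A_m$ models are integrable chains in which every state of the $su(m)$ XXZ chain is replaced by several copies. At their stochastic point they describe an exclusion process on a ring of $N$ sites. The leading asymptotics of the spectral gap is derived for every rank and asymmetry, with arbitrary non-trivial multiplicities and positive densities. The gap is fixed by the shortest vector of a lattice of twists, and so depends on the arithmetic of the particle numbers. When every state has at least two copies, the dynamical exponent of a typical sector is $\frac52+\frac2{m-1}$. In the rational limit it is $3+\frac2{m-1}$.

*Key words:* Spin-chain, Integrability, Spectral gap, Exclusion process

## 1 Introduction

The multiplicity models [1] extend the XXC chains [2] to the $A_m$ series. Their $R$-matrices represent the Hecke algebra, and the construction has since been carried over to higher representations [3] and to superalgebras [4]. In [1] the periodic chain was treated by the nested Bethe Ansatz. The effect of the multiplicities on the spectrum of long chains was left open, as was the application to stochastic processes.

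Without multiplicities, Bethe Ansatz analyses give a gap of order $N^{-3/2}$ for the asymmetric process [5,6]. The corresponding mixing time is known rigorously for one totally asymmetric species [7]. The symmetric process has a gap of order $N^{-2}$ [8].

With multiplicities, the order of the copies within each class is conserved. For $m=2$ this structure is described in [9], and the splitting of the rational chain into twisted XXX chains in [10]. Lazo and Ferreira [11] found the exponent $5/2$, and larger ones, by solving numerically the Bethe equations of related exclusion processes with impurities. To my knowledge the gap of the multiplicity models has not been determined.

It is determined here, including the constant. Each class contributes its own twist, whereas the Bethe vectors of [1] carry only one. Several twists can nearly cancel, and this produces modes much slower than any with a single twist. The models and the results are given first. Some estimates for a single class are then derived and used to locate the slow eigenvalues. The rational limit and the exponents are treated last. No completeness of the Bethe Ansatz is assumed.

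## 2 Models and twists

Take $m\ge2$ disjoint sets of states, called classes. Class $k$ contains $n_k$ states, called colours. The $R$-matrix of [1] is
$$\check R(\lambda)=\sin(\lambda+\gamma)+P\sin\lambda,\qquad P=P^{(3)}-e^{-i\gamma}P^{(+)}-e^{i\gamma}P^{(-)} .$$
Here $P^{(+)}$ and $P^{(-)}$ project on the pairs whose classes increase, respectively decrease, from left to right. The operator $P^{(3)}$ exchanges states of different classes. Its parameters are chosen so that the amplitude is $e^{-i\gamma}$ when the lower class moves right, and $e^{i\gamma}$ otherwise.

The quadratic hamiltonian is $\sum_jP_{j,j+1}$, up to a factor and an additive constant. Put $e^{i\gamma}=\sqrt t$ with $0\le t\le1$, where $t=0$ is understood as a limit and $t=1$ is the rational model. Then $\sqrt t\sum_jP_{j,j+1}$ is the transpose of a Markov generator $L$. Neighbours of classes $a,b$ are exchanged at rate $1$ if $a<b$, at rate $t$ if $a>b$, and never if $a=b$.

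The numbers $p=(p_1,\dots,p_m)$ of particles in each class are conserved. The gap $g(p)$ is the smallest value of $-\mathrm{Re}\,\lambda$ over the non-zero eigenvalues $\lambda$ of $L$ in this sector.

A configuration consists of the sequence $\sigma$ of classes and, for each $k$, the word $w_k$ of colours of class $k$ read from site $1$ to site $N$. The words change only when a particle crosses the bond $(N,1)$, and they are then rotated. Let $u_k$ be an eigenfunction of the rotation of $w_k$, with eigenvalue $e^{i\theta_k}$. The possible angles are
$$\theta_k\in\frac{2\pi}{d_k}\mathbb Z,\qquad d_k=\begin{cases}p_k&n_k\ge2,\\1&n_k=1.\end{cases}\tag{1}$$
They all occur, since for $n_k\geq2$ there is a word of period $p_k$.

On the functions $F(\sigma)\prod_ku_k(w_k)$, the generator acts as the one without colours, except for a factor $e^{i(\theta_a-\theta_b)}$ when class $a$ passes from $N$ to $1$ and class $b$ from $1$ to $N$. This operator depends only on
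$$\varphi_i=\theta_i-\theta_{i+1}\ \ (\mathrm{mod}\ 2\pi),\qquad 1\le i<m,$$
and is denoted by $L_\varphi$. Let $\Lambda_p\subset(-\pi,\pi]^{m-1}$ be the set of values of $\varphi$. Then
$$\operatorname{spec}L=\bigcup_{\varphi\in\Lambda_p}\operatorname{spec}L_\varphi .\tag{2}$$
This is the higher-rank form of the decomposition in [9,10]. In the Bethe vectors of [1], each class used as a pseudo-vacuum appears in one colour only, so at most one $\theta_k$ is non-trivial.

Put $r_i=p_1+\dots+p_i$ and $\rho_i=r_i/N$.

**Theorem 1.** *Fix $0\le t<1$ and $0<\varepsilon<1/m$, and let some $n_k\ge2$. As $N\to\infty$, uniformly over the sectors with all $p_k\ge\varepsilon N$,*
$$g(p)=(1+o(1))\,\frac{\sqrt\pi\,(1-t)}{4\sqrt N}\ \min_{\varphi\in\Lambda_p\setminus\{0\}}\ \sum_{i=1}^{m-1}\big[\rho_i(1-\rho_i)\big]^{3/2}\varphi_i^2 .\tag{3}$$

**Theorem 2.** *Let $t=1$, and discard the empty classes. Let $q_p$ be the minimum of*
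$$q(\theta)=N^{-3}\sum_{a<b}p_ap_b(\theta_a-\theta_b)^2$$
*over the angles (1) which are not all equal modulo $2\pi$. If $N^2q_p\to0$, then $g(p)=(1+o(1))q_p$. If at least two $n_k$ exceed $1$, the gap of the whole chain is $(16\pi^2+o(1))N^{-5}$.*

For the asymmetric XXC models, (3) becomes
$$g(p)=(1+o(1))\,\frac{\pi^{5/2}(1-t)\,[\rho_1(1-\rho_1)]^{3/2}}{\sqrt N\ \operatorname{lcm}(d_1,d_2)^2}.$$
With $n_1,n_2\ge2$, this is of order $N^{-5/2}$ for $p_1=p_2$, and of order $N^{-9/2}$ for coprime $p_1,p_2$. The exponents in any rank are as follows.

**Corollary.** *Consider the sectors with all $p_k\ge\varepsilon N$.*

1. *If some $n_k=1$ and some $n_l\ge2$, then $g(p)\asymp N^{-5/2}$ for $t<1$, and $g(p)\asymp N^{-3}$ for $t=1$.*
2. *If all $n_k\ge2$, then $g(p)=N^{-z+o(1)}$ outside a vanishing fraction of the sectors, with*
$$z=\frac52+\frac2{m-1}\quad(t<1),\qquad z=3+\frac2{m-1}\quad(t=1).$$

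It is convenient to describe $L_\varphi$ by heights. The occupation variable $\eta_i(x)=1_{\{\sigma(x)\le i\}}$ evolves as an exclusion process with $r_i$ particles. Define an integer function $h_i$ on $\mathbb Z$ by
$$h_i(x-1)-h_i(x)=\eta_i(x).$$
A jump across the bond $(x,x+1)$ changes $h_i(x)$, and its translates by $N$, by $+1$ if it goes right and by $-1$ if it goes left. Then $L_\varphi$ is the generator of $h=(h_1,\dots,h_{m-1})$ restricted to the functions with
$$f(h+k)=e^{i\varphi\cdot k}f(h),\qquad k\in\mathbb Z^{m-1}.$$
A bar denotes the average over $1\le x\le N$. Brackets $\langle\cdot\rangle$ denote the stationary average for $\sigma$, under which each $\eta_i$ is uniform.

## 3 Height functions

In this section and the next, $t<1$. Put $\ell=\log^2N$. An error is called *negligible* if it is $O(N^{-A})$, where $A$ can be taken as large as needed. The small constant $c>0$ may depend on $A$, and may decrease from line to line within this section.

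Consider one height function with $r$ particles, where $r/N$ stays away from $0$ and $1$. Different copies are always driven by the same Poisson clocks, of rate $1$ for right jumps and $t$ for left jumps. This coupling preserves the order of configurations and the order of heights.

For a periodic integer function $Q$ with steps $0,\pm1$, set $w(Q)=0$ if $\min Q<0$. Otherwise set
$$w(Q)=\prod_{x:\ Q(x)=Q(x-1)-1}\big(1-t^{Q(x-1)}\big),$$
with the product taken over one period. This is a $q$-oscillator kernel of the kind used in [13,15]. Define
$$\Phi(Q)=\sum_{n\in\mathbb Z}\big[w(Q+n)-1_{\{n\ge0\}}\big],\qquad G(h)=\mathbb E_B\big[\Phi(h-B)+\bar B\big],$$
where $B$ is the height function of a uniform configuration with $r$ particles. Formulae of a similar type appear for the KPZ equation on a circle [16].

Since $1-w(Q)\le Nt^{\min Q+1}$ when $\min Q\geq0$, one has
$$\Phi(Q+1)=\Phi(Q)+1,\qquad 0\le\min Q-\Phi(Q)\le C\log N .\tag{4}$$
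Let $M_a(Q)=\{x:Q(x)\le\min Q+a\}$. If $Q'-Q$ has oscillation at most $1$ and equals a constant $k$ on $M_\ell(Q)$, then
$$\Phi(Q')-\Phi(Q)=k+\text{negligible}.\tag{5}$$
Indeed, take $k=0$. The factors of $w$ coming from levels below $\min Q+\ell-2$ agree for $Q$ and $Q'$. The others contribute $O(Nt^{\ell-2})$ to $\Phi$.

**Lemma 1.** *One has $G(h+1)=G(h)+1$ and*
$$LG=v_r:=(1-t)\frac{r(N-r)}{N(N-1)} .$$

*Proof.* The first statement follows from (4). Let $L^*$ act on $B$ with the two rates interchanged. Then $L$ and $L^*$ have the same effect on $w(h-B)$, bond by bond. To see this, compare the occupation patterns of $h$ and $B$ on the two sites of a bond.

- If at most one pattern is $10$ or $01$, a move only displaces a step of $Q=h-B$, and $w$ is unchanged.
- If one pattern is $10$ and the other $01$, both generators change $Q$ in the same way and at the same rate.
- If both are $10$, or both $01$, then $Q$ is flat there, at some level $n$. One generator raises $Q$ at rate $1$ and multiplies $w$ by $1-t^{n+1}$. The other lowers it at rate $t$ and multiplies $w$ by $1-t^n$. Both contribute $-t^{n+1}w$.

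Hence $L\Phi(h-B)=L^*\Phi(h-B)$. The function $\Phi(h-B)+\bar B$ is unchanged by $B\to B+1$, and the uniform measure is stationary for $L^*$. Therefore $LG=-\mathbb E_BL^*\bar B=v_r$. ∎

Thus $G(h_s)-v_rs$ is a martingale in the time $s$. Let $h^x$ be the result of the exchange at the bond $x$, let $\omega_x$ be its rate, and put $D_x=G(h^x)-G(h)$. Since $G-\bar h$ is bounded for fixed $N$,
$$\Delta:=\sum_x\langle\omega_xD_x^2\rangle=\lim_{s\to\infty}s^{-1}\operatorname{Var}(\bar h_s-\bar h_0).$$
This diffusion constant is known exactly [12]:
$$\Delta=\frac{2(1-t)}{N(N-1)}\sum_{k\ge1}k^2\,\frac{1+t^k}{1-t^k}\,\frac{\binom N{r+k}\binom N{r-k}}{\binom Nr^2}.$$
The Gaussian approximation of the binomial coefficients gives, with $\rho=r/N$,
$$\Delta=(1+o(1))\,\frac{\sqrt\pi}2(1-t)\,[\rho(1-\rho)]^{3/2}N^{-1/2}.\tag{6}$$

The next lemma locates the near-minima of $h-B$. Write $M=M_{5\ell}(h-B)$.

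**Lemma 2.** *Outside a set of negligible uniform measure, $h$ is good in the following sense.*

- *(a) $\mathbb P_B(|M|>\ell^4)$ is negligible.*
- *(b) For each site $x$, $\mathbb P_B(\operatorname{dist}(x,M)\le N^{0.9})\le N^{-c}$.*
- *(c) $\mathbb P_B(M\text{ lies in no arc of length }N^{0.9})\le N^{-c}$.*

*Proof.* (a) Replace the two uniform measures by Bernoulli measures, at the cost of a factor $CN$ in probabilities. Then $Q=h-B$ is a lazy symmetric walk.

If $x_0\in M$, the walk stays at or above $Q(x_0)-5\ell$ for the next $N$ steps. From any level at most $Q(x_0)+5\ell$, it falls below that bound within $\ell^2$ steps with probability at least $c$. So more than $\ell^4$ visits to such levels have probability at most $(1-c)^{\ell^2-1}$. Sum over $x_0$ and apply Markov's inequality in $h$.

(b) Put $y_j=x+4^j\lceil N^{0.95}\rceil$ for $0\le j\le\nu$, with $\nu\asymp\log N$ and $y_\nu-x\le N/2$. Put also $y_{-1}=x$. On the arc involved, the uniform measure has bounded density with respect to the Bernoulli measure, so one may use the latter.

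Let $X_j$ and $Y_j$ be the centred increments of $h$ and $B$ from $y_{j-1}$ to $y_j$, divided by $\sqrt{y_j-x}$. They are independent and sub-Gaussian. Hence $\sum|X_j|\le C_0\nu$ except with probability $(Ce^{-C_0})^\nu$, which is negligible for large $C_0$. Require this of $h$ for every $x$. Require also that its centred increments over distances up to $N^{0.9}$ be at most $N^{0.46}$. The same bounds may be assumed for $B$.

The variables $S_j=(Q(y_j)-Q(x))/\sqrt{y_j-x}$ satisfy
$$S_j=\tfrac12S_{j-1}+X_j-Y_j,$$
so $\sum|S_j|\le4C_0\nu$. At least $\nu/2$ indices therefore have $|S_{j-1}|+|X_j|\le10C_0$. This condition does not involve $Y_j$. At each such index, $S_j<-1$ has conditional probability at least $c$.

On the other hand, $\operatorname{dist}(x,M)\le N^{0.9}$ forces $S_j\ge-1$ for all $j$. Its probability is thus at most $C(1-c)^{\nu/2}$, up to a negligible term.

(c) Cut the ring into arcs of length about $N^{0.9}/4$. On the event in question, $M$ meets two non-adjacent arcs $I,I'$. Condition on the particles of $B$ in $I\cup I'$. Then $\min_IQ-\min_{I'}Q$ is, up to a constant and a sign, a hypergeometric variable of variance at least $cN^{0.9}$. It lies in $[-5\ell,5\ell]$ with probability $O(\ell N^{-0.45})$. There are only $O(N^{0.2})$ pairs of arcs. ∎

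By (4) and (5),
$$|D_x|\le C\log N\;\mathbb P_B\big(x\in M_\ell(h-B)\big)+\text{negligible}.\tag{7}$$
For good $h$ it follows that
$$\max_x|D_x|\le N^{-c},\qquad\sum_x|D_x|\le N^{o(1)}.\tag{8}$$

**Lemma 3.** *Except with negligible probability:*

- *(a) any two given configurations with $r$ particles coincide by the time $T_1=N^2\log^4N$;*
- *(b) a uniform configuration and its image under one exchange coincide by the time $T_0=N^{2-c}$.*

*Proof.* Let $\eta=\xi+1_x$ and $\eta'=\xi+1_y$, and put $\zeta=\xi+1_x+1_y$. Run the four configurations together, with heights chosen so that
$$h_\xi+h_\zeta=h_\eta+h_{\eta'}.$$
Let $\tau$ be the time at which $\eta=\eta'$. Before $\tau$, order preservation gives $\xi+\zeta=\eta+\eta'$. Each clock affects one bond only, so the identity between the heights persists as well. Set
$$\Psi=G(h_\xi)+G(h_\zeta)-G(h_\eta)-G(h_{\eta'}),$$
where each $G$ has the appropriate particle number. By Lemma 1,
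$$\Psi_s+\frac{2(1-t)}{N(N-1)}\,s\quad\text{is a martingale.}\tag{9}$$

To bound $\Psi$, choose a uniform $\beta$ with $r-1$ particles, and two distinct uniform empty sites $u,u'$. Use $\beta$, $\beta+1_u$, $\beta+1_{u'}$ and $\beta+1_u+1_{u'}$ as the random configurations in $G(h_\xi)$, $G(h_\eta)$, $G(h_{\eta'})$ and $G(h_\zeta)$. Before $\tau$ this gives
$$\Psi=\mathbb E\big[\Phi(Q+a)+\Phi(Q+b)-\Phi(Q)-\Phi(Q+a+b)\big],\qquad Q=h_\eta-B_\eta .$$
Here $a$ and $b$ are indicators of arcs, with ends $x,u$ and $y,u'$ respectively. By (4), $|\Psi|\le C\log N$.

By (5), the bracket is negligible when $a$ is constant on $M_{\ell+1}(Q)$. Given $Q$, the site $u$ is uniform among $r$ sites. Lemma 2(b,c) therefore gives $|\Psi|\le N^{-c}$ when $\eta$ is good. The margin between $\ell+1$ and $5\ell$ makes this valid one exchange away from a good configuration too. At the time $\tau$, $\Psi$ jumps by some $\pm D_z$ of $\eta$, which is controlled by (7) and (8).

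Optional stopping in (9) yields $\mathbb E\tau\le CN^2\log N$ from every starting point. By the Markov property, $\mathbb P(\tau>T_1)$ is negligible. Any two configurations are joined by at most $N$ pairs of the above kind, which proves (a).

For (b), stop also at the first time $\tau'$ at which $\eta$ is not good. Then $\mathbb E\min(\tau,\tau')\le CN^{2-c}$ from every good starting point, and the Markov property again gives an exponential tail. By stationarity, $\mathbb P(\tau'\le N^2)$ is negligible. Decrease $c$ to absorb the logarithms. ∎

After they coincide, the copies started from $h$ and $h^x$ differ by a constant $K$. Order preservation shows that $K$ is $0$ or has the value $\pm1$ of the initial change. The difference of their $G$'s is a bounded martingale. Hence
$$\mathbb EK=D_x,\qquad\mathbb P(K\ne0)=|D_x|.\tag{10}$$

Return now to $m$ classes. Write $D_x^i$ and $\Delta_i$ for the quantities attached to $h_i$, with $D_x^i=0$ if the exchange leaves $\eta_i$ unchanged.

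**Lemma 4.** *For $i<j$, $\ \sum_x\langle|D_x^iD_x^j|\rangle\le N^{-1+o(1)}$.*

*Proof.* The argument uses the queueing form [14] of the stationary state. On the vectors $|n\rangle$, $n\ge0$, define
$$a^+|n\rangle=|n+1\rangle,\qquad a^-|n\rangle=(1-t^n)|n-1\rangle,\qquad U|n\rangle=t^n|n\rangle .$$
The stationary weight of $(\eta_i,\eta_j)$ is the trace of a product of matrices, one for each site [13]. The matrix is $1+a^-$ where $\eta_i=1$, $U$ where $\eta_j-\eta_i=1$, and $1+a^+$ where $\eta_j=0$.

Expand the trace into closed paths of levels $n$. Put $\beta(x)=1$ if the term chosen at $x$ is $a^+$, or is the $1$ in $1+a^-$. Put $\beta(x)=0$ otherwise. Then $\beta$ has $r_i$ particles. If $B_0$ is its height function, the level equals $B_0-h_i$ up to a constant.

For fixed $(\beta,\eta_j)$ the total weight is the trace of a word in $a^+$ and $Y=a^-+U$. The letter $Y$ occurs $d=r_j-r_i$ more times than $a^+$. With $W=1-a^+Y$ one has
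$$[Y,a^+]=(1-t)W,\qquad YW=tWY,\qquad Wa^+=ta^+W .$$
Moving $W$ once around such a trace multiplies it by $t^d$, so the traces containing $W$ vanish. (All traces converge absolutely, and $t=0$ follows by continuity.) The total weight is thus independent of the order of the letters. In other words, $\beta$ and $\eta_j$ are independent and uniform. Placing all the $Y$'s to the left shows that this weight is at least $\prod_{n\ge1}(1-t^n)$.

The matrices $Y$ and $a^+$ are stochastic. The paths which use $U$ at a given site and at level $n$ therefore have weight at most $t^n$. Up to a negligible probability, every $U$ thus occurs at a level below $\ell/2$.

Between consecutive $U$'s the level changes by partial sums of $\beta-\eta_j$, whose terms have mean at most $-\varepsilon$. By Hoeffding's inequality, no such sum exceeds $\ell/2$, again up to a negligible probability. Hence $h_i-B_0$ has oscillation at most $\ell$, and
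$$M_\ell(h_i-B)\subset M_{5\ell}(B_0-B).$$

Now apply (7) with independent $B,B'$. The sets $M_{5\ell}(B_0-B)$ and $M_{5\ell}(h_j-B')$ are independent. By Lemma 2(a) and translation invariance, each contains $x$ with probability at most $N^{-1+o(1)}$. Summing over $x$ proves the lemma. ∎

## 4 Slow modes

Fix a constant $0<c<1$ for which (8) and Lemma 3 hold, and put
$$\Gamma(\varphi)=\sum_i\Delta_i(1-\cos\varphi_i).$$
By (6), $\Gamma(\varphi)\asymp|\varphi|^2N^{-1/2}$. Every non-zero $\varphi\in\Lambda_p$ has $|\varphi|\ge N^{-2}$, so negligible errors are $o(\Gamma(\varphi))$.

**Proposition 1.** *Let $\varphi\in\Lambda_p\setminus\{0\}$. If an eigenvalue $\lambda$ of $L_\varphi$ has $\kappa=-\mathrm{Re}\,\lambda\le N^{-5/2+c/2}$, then $\kappa=(1+o(1))\Gamma(\varphi)$, uniformly.*

*Proof.* Normalize the eigenfunction by $\max|f|=1$. The process $Z_s=e^{-\lambda s}f(h_s)$ is a martingale.

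Start it where $|f|=1$, and couple it to a stationary copy by Lemma 3(a). The inequality $\mathbb E|Z_{T_1}|^2\ge1$ gives
$$\langle1-|f|^2\rangle\le2\kappa T_1+\text{negligible}\le N^{-1/2+c/2+o(1)} .\tag{11}$$
For $V(\sigma)=\mathbb E_\sigma|Z_{T_0}-Z_0|^2$, stationarity gives
$$\langle V\rangle=(e^{2\kappa T_0}-1)\langle|f|^2\rangle\le3N^{-1/2-c/2}.\tag{12}$$
Introduce the norm $\|a\|^2=\frac12\sum_x\langle\omega_x|a_x|^2\rangle$. The identity $\langle L|f|^2\rangle=0$ reads
$$\kappa\,\langle|f|^2\rangle=\|\nabla f\|^2,\qquad\nabla_xf=f(h^x)-f(h).\tag{13}$$

Run the copies started from $h$ and $h^x$ until the time $T_0$. Let $K=(K_1,\dots,K_{m-1})$ be their eventual difference. By Lemma 3(b), up to a term of negligible norm,
$$\nabla_xf=\mathbb E\big[(e^{i\varphi\cdot K}-1)Z_{T_0}\big]=f(h)\,a_x+b_x,$$
where
$$a_x=\mathbb E(e^{i\varphi\cdot K}-1),\qquad b_x=\mathbb E\big[(e^{i\varphi\cdot K}-1)(Z_{T_0}-Z_0)\big].$$

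The Cauchy–Schwarz inequality and (10) give $|b_x|^2\le|\varphi|^2V\sum_i|D_x^i|$. By (8) and (12),
$$\|b\|^2=o(|\varphi|^2N^{-1/2}).$$

Next, $|a_x|\le|\varphi|\sum_i|D_x^i|$. When all the $h_i$ are good, (8) gives $\sum_x|a_x|^2\le|\varphi|^2N^{-c+o(1)}$. Together with (11) this yields
$$\|fa\|^2=\|a\|^2+o(|\varphi|^2N^{-1/2}).$$

Finally, the non-zero $K_i$ have a common sign, so
$$e^{i\varphi\cdot K}-1=\sum_i|K_i|(e^{\pm i\varphi_i}-1)+O\Big(|\varphi|\sum_{i<j}|K_iK_j|\Big).$$
Since $\mathbb E|K_iK_j|\le\min(|D_x^i|,|D_x^j|)$, it follows that
$$|a_x|^2=2\sum_i(D_x^i)^2(1-\cos\varphi_i)+O\Big(|\varphi|^2\sum_{i<j}|D_x^iD_x^j|\Big).$$
Lemma 4 now gives $\|a\|^2=\Gamma(\varphi)+O(|\varphi|^2N^{-1+o(1)})$. Insert these three estimates in (13) and use (11). ∎

**Proposition 2.** *If $|\varphi|\le C/N$, then $L_\varphi$ has an eigenvalue with $-\mathrm{Re}\,\lambda=o(N^{-5/2+c/2})$.*

*Proof.* Put $s=N^{5/2-c/2}$ and $J=\bar h_s-\bar h_0$. Writing $f=e^{i\varphi\cdot\bar h}F(\sigma)$ turns $e^{sL_\varphi}$ into the operator
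$$(\mathcal AF)(\sigma)=\mathbb E_\sigma\big[e^{i\varphi\cdot J}F(\sigma_s)\big].$$

Call $\sigma$ regular if each $h_i$ stays within $N^{2/3}$ of a linear function of slope $-\rho_i$. The other configurations have negligible stationary measure. By (4), $\langle(G(h_i)-\bar h_i)^2\rangle\le CN^{4/3}$. Lemma 1 then shows that in the stationary process
$$\operatorname{Var}J_i\le2\Delta_is+CN^{4/3}=o(N^2).$$
So $e^{i\varphi\cdot J}$ is within $o(1)$, in probability, of a deterministic phase $\alpha$.

Couple a regular $\sigma$ to a stationary copy. With probability $1-o(1)$ the two agree at the time $s\geq T_1$. By order preservation, their values of $J$ then differ by $O(N^{2/3})$. Hence
$$(\mathcal AF)(\sigma)=\alpha\langle F\rangle+o(\|F\|_\infty)\qquad(\sigma\text{ regular}).$$

From any starting point, $\sigma_s$ is regular with probability $1-o(1)$. Therefore $\mathcal A^2$ is within $o(1)$, in operator norm on $\ell^\infty$, of the rank one operator
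$$F\mapsto\alpha\langle F\rangle\,\mathcal A1 .$$
The latter has norm at most $1$ and the eigenvalue $\alpha^2+o(1)$. Its resolvent is bounded, uniformly in $N$, on any fixed small circle around that eigenvalue. So $\mathcal A^2$ has an eigenvalue of modulus $1-o(1)$. ∎

*Proof of Theorem 1.* If $n_k\ge2$, the choice $\theta_k=2\pi/p_k$, with the other angles zero, gives a non-zero twist of size $O(1/N)$. The minimizer $\varphi_*$ of $\Gamma$ on $\Lambda_p\setminus\{0\}$ therefore has $|\varphi_*|\le C/N$ and $\Gamma(\varphi_*)\le CN^{-5/2}$. Propositions 1 and 2 provide an eigenvalue with decay rate $(1+o(1))\Gamma(\varphi_*)$.

By Proposition 1, no eigenvalue with a non-zero twist has an asymptotically smaller rate. For $\varphi=0$, Lemma 3(a) shows that every non-zero eigenvalue has a rate of at least $1/T_1$, which is much larger than $N^{-5/2}$. Formula (3) follows from (2) and (6). ∎

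## 5 Rational limit and exponents

*Proof of Theorem 2.* Given $\varphi$, choose the representative $\theta$ modulo $2\pi\mathbb Z^m$ which minimizes $q$. Let $\bar\theta=\sum_kp_k\theta_k/N$. Then $|\theta_k-\bar\theta|\le\pi$, and
$$N^2q=\sum_kp_k(\theta_k-\bar\theta)^2 .$$
Write $f=e^{i\varphi\cdot\bar h}F$, with $\varphi_i=\theta_i-\theta_{i+1}$. The operator $-L_\varphi$ becomes hermitian, and the exchange at the bond $x$ carries the phase
$$\delta_x=\frac{\theta_{\sigma(x)}-\theta_{\sigma(x+1)}}N,\qquad\sum_x\delta_x=0,\qquad\sum_x\delta_x^2\le4q .$$
Let $E_1\le E_2$ be its two lowest eigenvalues.

A bound valid for all twists comes from labelling the $N$ particles, which only enlarges the spectrum. Let $W_l$ be the unitary operator which exchanges particle $l$ with its right neighbour, phase included. Then
$$-L_\varphi=\tfrac12\sum_l\big(2-W_l-W_l^{-1}\big).$$
If particle $l$ has class $k$, then $W_l^{N-1}$ is the unit shift times $e^{i(\theta_k-\bar\theta)}$. At fixed momentum it equals $e^{i(\theta_k+\chi)}$, with $\chi$ independent of $l$. Putting $\vartheta_k=\operatorname{dist}(\theta_k+\chi,2\pi\mathbb Z)$, one finds
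$$E_1\ge\min_\chi\sum_kp_k\Big(1-\cos\frac{\vartheta_k}{N-1}\Big)\ge\frac2{\pi^2}\,q .\tag{14}$$

Suppose now that $N^2q\to0$. The twisted Dirichlet form is at least half the untwisted one minus $2q\langle|F|^2\rangle$. The untwisted gap is $2(1-\cos\frac{2\pi}N)$ [8]. By the min-max principle, $E_2\ge1-\cos\frac{2\pi}N-2q$.

The constant trial function gives $-L_\varphi1=\sum_x(1-e^{i\delta_x})$. This has modulus at most $2q$, because $\sum_x\delta_x=0$. Its mean is $e=q\,(1+O(1/N))$. Temple's inequality [17] yields
$$e-\frac{4q^2}{E_2-e}\le E_1\le e,$$
so $E_1=(1+o(1))q$. Together with (14) and (2), this proves $g(p)=(1+o(1))q_p$.

If $\theta_a\ne\theta_b$, their difference is at least $2\pi/(p_ap_b)$. Thus in every sector
$$q_p\ge\frac{4\pi^2}{p_ap_bN^3}\ge\frac{16\pi^2}{N^5}$$
for some pair $a,b$. The bound is asymptotically attained by filling the ring with two classes having $n_a,n_b\ge2$, in coprime numbers differing by at most $4$. Such numbers exist for every $N$. ∎

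*Proof of the Corollary.* Let $\mu$ be the smallest length of a non-zero element of $\Lambda_p$. The theorems give $g\asymp\mu^2N^{-1/2}$ for $t<1$, and $g\asymp\mu^2N^{-1}$ for $t=1$. If some $n_k=1$, then $\theta_k\in2\pi\mathbb Z$. A non-trivial twist has another angle at distance at least $2\pi/N$ from $2\pi\mathbb Z$, so $\mu\asymp1/N$.

Let all $n_k\ge2$. Then $\Lambda_p$ is a subgroup of the torus of order $\prod_kp_k/\gcd(p)$. The pigeonhole principle gives
$$\mu\le C\big(\gcd(p)\,N^{-m}\big)^{1/(m-1)}.$$
A fraction $O(1/d)$ of the sectors have $d\mid\gcd(p)$, and $N$ has $N^{o(1)}$ divisors. So $\gcd(p)=N^{o(1)}$ for almost all sectors.

Conversely, suppose that $\mu\le\delta/N$ with $\delta$ small. Choose angles $\theta_k=2\pi j_k/p_k$ whose successive differences form a shortest vector, and put $j=\sum_kj_k$. Then $|j_k-jp_k/N|\le C\delta$ for all $k$, and these differences are not all zero. The vector $(jp_k/N)_{k<m}$ is thus within $C\delta$ of $\mathbb Z^{m-1}$ in each coordinate, without belonging to it.

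Fix $j$ modulo $N$ and let $b=N/\gcd(j,N)$. As $(p_k)_{k<m}$ runs over $\mathbb Z_N^{m-1}$, this vector is uniform on $(b^{-1}\mathbb Z/\mathbb Z)^{m-1}$. The event is impossible unless $C\delta b\ge1$, and then has probability at most $(3C\delta)^{m-1}$. Summing over $j$ bounds the fraction of such sectors by $C'N\delta^{m-1}$.

Hence $\mu=N^{-m/(m-1)+o(1)}$ for almost all sectors, which gives the stated exponents. ∎

## 6 Conclusion

The spectral gap of the stochastic multiplicity models has been obtained in every rank. It is produced by the rotation of the conserved colour words, which is driven by fluctuations of the currents. When every class has several colours, the slowest mode of a typical sector needs several twists at once and lies outside the Bethe vectors of [1]. Multiplicities therefore change the finite-size exponents of the periodic chain.

Two cases remain open. For $t<1$ the proof requires all classes to have positive density, so it does not give the minimum of the gap over all sectors. The antiferromagnetic regime, and with it the question of the conformal weights raised in [1], has not been treated. The decomposition (2) holds there too, but the estimates above are specific to the stochastic point.
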